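\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Melonic Operator Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The universal operator growth hypothesis predicts that the Lanczos coefficients of a chaotic many-body system obey $b_n=\alpha n+\gamma+o(1)$. We prove it for the large $N$ Sachdev-Ye-Kitaev model at every even interaction order $q\ge4$. The Heisenberg flow is expanded over heap-ordered trees and averaged over the couplings, which leaves a \emph{melonic} series in time. We determine the singularities of this series on the boundary of its strip of analyticity, deduce the exact high-frequency tail of the spectral function, and transfer it to the Lanczos coefficients by a new estimate on orthogonal polynomials. The constant term is \emph{universal}: $\gamma/\alpha=-(q-4)/(2q-4)$. As a consequence the Krylov complexity grows at the exact rate $2\alpha$. The same conclusions hold for every solution of the Schwinger-Dyson equations at every positive temperature.
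\end{abstract}

\tableofcontents

\section{Introduction}

The tridiagonalization of a symmetric operator by repeated application to a vector goes back to Lanczos \cite{Lanczos}. It entered statistical physics through continued fractions for relaxation functions, and developed there into the recursion method \cite{Recursion}. One applies it to the commutator with a Hamiltonian, starting from a simple observable. The Heisenberg evolution then becomes the motion of a particle on a half-line, with hopping amplitudes $b_1,b_2,\dots$ called the \emph{Lanczos coefficients}.

Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{Parker} conjectured that in an infinite chaotic system at infinite temperature, outside one dimension,
\begin{equation}\label{uogh}
b_n=\alpha n+\gamma+o(1),\qquad \alpha>0 .
\end{equation}
This is the \emph{universal operator growth hypothesis}. It predicts that the mean position of the particle, the \emph{Krylov complexity}, grows as $e^{2\alpha t}$, and it underlies a large literature on quantum chaos \cite{Review}.

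The rigorous evidence concerns mostly the \emph{moments} of the spectral function. Upper bounds are given in \cite{Parker}, and lower bounds for certain spin models in \cite{Bouch,Cao}. The growth of the moments does not determine the asymptotics of $b_n$. Theorems which do, from the proof of Freud's conjecture \cite{LMS} to Riemann-Hilbert analysis \cite{KM,Lunt}, assume that the spectral density has a regular tail. The difficulty is to derive such a tail from a Hamiltonian.

The main test case of \cite{Parker} is the Sachdev-Ye-Kitaev (SYK) model \cite{SYK} of $N$ fermions with random $q$-body couplings. Its large $N$ limit is governed by melonic graphs \cite{SYK,BNT}, its operator growth was studied in \cite{RSS,Lucas}, and its free energy has recently been brought under rigorous control \cite{He}. When $q\to\infty$ the correlator is explicit and \eqref{uogh} can be read off \cite{Parker}. At finite $q$ there is no closed form. The evidence comes from high order expansions and numerical solutions \cite{Parker,Dodelson,DGMW,Buric}, and to our knowledge even the convergence of $b_n/n$ has not been proved.

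We approach this question with the method of Dartois, Evnin, Lionni, Rivasseau and Valette \cite{MT}. They expand a random non-linear flow in time over heap-ordered trees and show that Gaussian averaging leaves, at leading order, a melonic series with a non-zero radius of convergence. The Heisenberg equation of the SYK model is such a flow, of degree $q-1$. The resulting melonic equation is well known, and we include its derivation for completeness. What is new is its analysis at the \emph{critical time} where convergence fails. We show that there are exactly two singularities on the boundary of the strip of analyticity, find their form, and prove that this fixes $b_n$ up to $o(1)$. The passage from singularities to tails follows the pattern of singularity analysis \cite{FS}. That the order of the singularity should determine $\gamma$ was observed for conformal field theories in \cite{DS}.

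\section{The SYK flow}

\subsection{The model}

Fix an even integer $q\ge4$ and set
\[
p=q-1,\qquad \eta=\frac2{q-2}\in(0,1],\qquad\text{so that}\quad p\eta=\eta+2 .
\]
Let $\psi_1,\dots,\psi_N$ be Hermitian with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. For $A\subset\{1,\dots,N\}$ let $\psi_A$ be the product of the $\psi_i$, $i\in A$, in increasing order. These products are orthonormal for $(X,Y)=\operatorname{tr}X^*Y$, the trace being normalized. The Hamiltonian is
\[
H=\sum_{|I|=q}J_I\Psi_I,\qquad \Psi_I=i^{q/2}\psi_I,\qquad \E J_I^2=\frac14\binom{N-1}{p}^{-1},
\]
with independent centered Gaussian $J_I$. Let $\cL=[H,\cdot]$, and define the even probability measure $\mu_N$ by $(\psi_1,e^{it\cL}\psi_1)=\int e^{i\omega t}\mu_N(d\omega)$.

The monic orthogonal polynomials of an even measure $W$ satisfy
\begin{equation}\label{rec}
\pi_{n+1}=\omega\pi_n-b_n^2\pi_{n-1},\qquad b_n^2=\frac{\cN_n}{\cN_{n-1}},\qquad \cN_n=\int\pi_n^2\,dW,
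\end{equation}
and $\cN_n$ is the minimum of $\int P^2dW$ over monic $P$ of degree $n$. The numbers $b_n=b_n(W)>0$ do not depend on the total mass. The Lanczos coefficients of the model are the $b_n(\mu_N)$.

\medskip\noindent{\bf The melonic equation.} Write $G_m(\zeta)=\int m(d\omega)/(\zeta-\omega)$ for $\Im\zeta>0$.

\begin{definition}
Let $0\le\beta<\infty$. An even probability measure $\mu$ is a \emph{melonic solution} at inverse temperature $\beta$ if
\begin{equation}\label{SD}
G_\mu(\zeta)=\frac1{\zeta-G_\sigma(\zeta)},\qquad\text{where}\quad \nu=\frac{\mu}{\cosh(\beta\omega/2)},\quad \sigma=\cosh(\beta\omega/2)\,\nu^{*p}.
\end{equation}
\end{definition}

This is the spectral form of the Schwinger-Dyson equations of \cite{SYK}, with $J^2=2^{q-2}$. The measure $\nu$ is the spectral measure of the Wightman function, which defines the thermal Lanczos coefficients in \cite{Parker}. At $\beta=0$ we have $\nu=\mu$.

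The measure $\mu^>=e^{\beta\omega/2}\nu\le2\mu$ is a probability measure, and $\sigma$ is the symmetrization of $(\mu^>)^{*p}$. By the Nevanlinna representation \cite{Akhiezer}, $1/(\zeta-G_\sigma)$ is then the transform of an even probability measure of variance one. This defines a weakly continuous self-map of the compact convex set of even probability measures of variance at most one. By the Schauder-Tychonoff theorem, melonic solutions exist for every $\beta$.

\begin{theorem}\label{th1}
At $\beta=0$ the melonic solution $\mu$ is unique, and for each $n$ we have $b_n(\mu_N)\to b_n(\mu)$ in probability as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{th2}
For every even $q\ge4$, every $\beta\ge0$ and every melonic solution, there is a finite $\tau>\beta/2$ such that $\nu$ has a continuous and strictly positive density $v$ with
\begin{equation}\label{tail}
v(\omega)=\frac{(\eta(\eta+1))^{\eta/2}}{\Gamma(\eta)}\,|\omega|^{\eta-1}e^{-\tau|\omega|}\bigl(1+O(\omega^{-2})\bigr),\qquad|\omega|\to\infty .
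\end{equation}
The Lanczos coefficients satisfy
\begin{equation}\label{main}
b_n(\nu)=\alpha\Bigl(n-\frac{q-4}{2(q-2)}\Bigr)+o(1),\qquad \alpha=\frac{\pi}{2\tau}.
\end{equation}
\end{theorem}

Let $p_n$ be the orthonormal polynomials of the probability measure $\bar\nu$ proportional to $\nu$. The Krylov amplitudes and the Krylov complexity are
\[
\varphi_n(t)=(-i)^n\int e^{i\omega t}p_n\,d\bar\nu,\qquad K(t)=\sum_{n\ge0}n\,\varphi_n(t)^2 .
\]

\begin{theorem}\label{th3}
Under the same assumptions, $K'(t)/K(t)\to2\alpha$ as $t\to+\infty$.
\end{theorem}

Theorems \ref{th1} and \ref{th2} together establish \eqref{uogh} for the SYK model, with $N\to\infty$ taken first as the hypothesis requires. For $\beta>0$ we also obtain the strict inequality $\alpha<\pi/\beta$. Two matters are left aside:
\begin{itemize}
\item for $\beta>0$ our statements concern the solutions of \eqref{SD}, and we do not derive that equation from the Gibbs state at finite $N$;
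\item the hypothesis for general short-range Hamiltonians remains open.
\end{itemize}

\subsection{Tree expansion}

The operator $\Psi_I$ commutes with $\psi_A$ if $|I\cap A|$ is even. Otherwise $[\Psi_I,\psi_A]$ equals $2\psi_{A\triangle I}$ up to a phase. Call \emph{history} of length $n$ a sequence $h=(I_1,\dots,I_n)$ of $q$-element sets such that, with $A_0=\{1\}$ and $A_k=A_{k-1}\triangle I_k$, every $|I_k\cap A_{k-1}|$ is odd and $A_n=\{1\}$. The moments of $\mu_N$ are
\begin{equation}\label{hist}
m_{n,N}=(\psi_1,\cL^n\psi_1)=\sum_h\epsilon(h)\prod_{k=1}^n2J_{I_k},
\end{equation}
where the phase is defined by $[\Psi_{I_n},\dots[\Psi_{I_1},\psi_1]\dots]=2^n\epsilon(h)\psi_1$.

\medskip\noindent{\bf Tree histories.} An index is \emph{new} at step $k$ if it lies in $I_k$ but not in $\{1\}\cup I_1\cup\dots\cup I_{k-1}$. A \emph{tree history} is one in which every set occurs exactly twice and has exactly $p$ new indices at its first occurrence. We say that the set \emph{opens} at its first occurrence and \emph{closes} at the second. Its new indices are its \emph{children} and its remaining index is its \emph{parent}. The order of opening is a heap-ordering of the resulting tree, as in \cite{MT}.

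\section{Explicit computations at low order}

Let $\beta=0$. If $\mu$ has moments $m_n$, expanding $\zeta G_\mu=1+G_\sigma G_\mu$ at infinity gives $m_0=1$, $m_1=0$ and
\begin{equation}\label{moments}
m_{n+2}=\sum_{j=0}^nk_j\,m_{n-j},\qquad k_j=\sum_{j_1+\dots+j_p=j}\frac{j!}{j_1!\cdots j_p!}\,m_{j_1}\cdots m_{j_p}.
\end{equation}
Hence $b_1^2=1$, $b_2^2=p$ and $b_3^2=3p-2$. For $q=4$ the moments $m_2,m_4,m_6,m_8$ are $1,4,37,640$, and $b_4^2=87/7$. The ratios $b_n/n$ for $n=1,\dots,4$ are approximately
\[
1,\qquad0.866,\qquad0.882,\qquad0.881 .
\]
This agrees with Theorem \ref{th2}, in which the constant term vanishes at $q=4$. These values are not used in the proofs.

\section{Melonic dominance}

In this section we prove Theorem \ref{th1}. It follows from the next proposition, whose proof uses Lemma \ref{nest} below.

\begin{proposition}\label{dom}
As $N\to\infty$, $m_{n,N}$ converges in $L^2$ to the solution $m_n$ of \eqref{moments}.
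\end{proposition}

\begin{lemma}\label{nest}
A non-empty tree history consists of the opening of $I_1$, a shuffle of $p$ tree histories rooted at the children of $I_1$, the closing of $I_1$, and a tree history rooted at $1$. These $p+1$ histories involve disjoint sets of indices and may be empty. Conversely every such sequence is a tree history, and its phase is $1$.
\end{lemma}

\begin{proof}
Let $c$ be a child of $I_1$, let $T_c$ consist of $c$ and its descendants, and put $B_k=A_k\cap T_c$. Every set other than $I_1$ which meets $T_c$ is contained in it. A step by a set $I\subset T_c$ requires $|I\cap B_{k-1}|$ to be odd. In particular $B_{k-1}$ is neither empty nor equal to $I$, so $B_k$ is not empty either. Since $B_n=\emptyset$, the set $B_k$ must be empty just after the closing of $I_1$, and no step inside $T_c$ can occur later. Thus the steps inside $T_c$ lead from $\{c\}$ to $\{c\}$ while $I_1$ is open. During that time $1\notin A_k$, so no other set with parent $1$ can open. This gives the decomposition.

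The converse holds because $p$ is odd, so that $I_1$ is allowed to close. For the phase, $\Psi_I$ with $I\subset T_c$ commutes with all $\psi_i$, $i\notin T_c$. The $p$ factors of $[\Psi_{I_1},\psi_1]$ therefore evolve independently, and by induction each returns to itself with a positive coefficient. Finally $[\Psi_{I_1},[\Psi_{I_1},\psi_1]]=4\psi_1$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{dom}.} Average \eqref{hist} by Wick's theorem. Each pairing forces paired sets to coincide and carries the weight $\binom{N-1}{p}^{-n/2}$. Since $I_k$ meets $A_{k-1}$, each pair brings at most $p$ new indices. Up to relabeling there are finitely many histories, and one with $r$ new indices has $O(N^r)$ labelings. Hence only tree histories survive as $N\to\infty$. For these, the choice of the children of each set compensates the weight of its pair, up to a factor $1+o(1)$. By Lemma \ref{nest} the limits of $\E m_{n,N}$ satisfy \eqref{moments}.

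The square $m_{n,N}^2$ is the sum \eqref{hist} over the histories of length $2n$ with $A_n=\{1\}$. Again only tree histories survive. By Lemma \ref{nest}, no set is open when $A_n=\{1\}$, and the two halves are tree histories with disjoint new indices. Hence $\E m_{n,N}^2\to m_n^2$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{th1}.} By Lemmas \ref{reg} and \ref{exp} below, any melonic solution at $\beta=0$ has a density and an exponential moment. It is therefore determined by its moments, which obey \eqref{moments}. Its Hankel determinants are positive. Since $b_n^2$ is a ratio of products of Hankel determinants, Proposition \ref{dom} gives the convergence. \qed

\section{The critical time}

In this section we fix $\beta\ge0$ and a melonic solution, and prove the first half of Theorem \ref{th2}.

\begin{proposition}\label{ptail}
The measure $\nu$ has a continuous and strictly positive density satisfying \eqref{tail}, with $\beta/2<\tau<\infty$.
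\end{proposition}

We first show that $\nu$ is regular. The melonic equation then becomes a perturbed differential equation in complex time, which we study near its blow-up point and away from it. Constants $c,C$ are positive and may depend on the solution. We write $\hat m(t)=\int e^{i\omega t}m(d\omega)$.

\subsection{Regularity of the spectral measure}

\begin{lemma}\label{reg}
The measure $\nu$ has a bounded, continuous and strictly positive density $v$. The function $D(\omega)=|\omega-G_\sigma(\omega+i0)|^2$ is continuous and strictly positive, $D(\omega)/\omega^2\to1$ at infinity, and
\begin{equation}\label{renew}
D\,v=v^{*p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_y,v_y,u_y$ be the convolutions of $\mu,\nu,\sigma$ with the Poisson kernel of width $y$. The imaginary part of \eqref{SD} reads
\begin{equation}\label{im}
\pi w_y(\omega)=|G_\mu(\omega+iy)|^2\,\bigl(y+\pi u_y(\omega)\bigr).
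\end{equation}

\emph{The measure $\nu$ is not purely singular.} Put $k=\nu^{*(p-1)}$. We have $|G_\mu|\ge\pi w_y\ge\pi v_y$ and $u_y\ge v_y*k$. Fix $L$ with $\nu((-L,L))>0$, and let $f$ be the restriction of $v_y$ to $\{v_y>\lambda\}\cap[-L,L]$. Integrating \eqref{im},
\[
1\ge\pi^2\int v_y^2\,(v_y*k)\ge\pi^2\lambda\int f\,(f*k)=\frac{\pi\lambda}2\int|\hat f|^2\,\hat\nu^{\,p-1}dt\ge c\lambda\Bigl(\int f\Bigr)^2 ,
\]
with $c$ independent of $y$ and $\lambda$. In the last step we used that $\hat\nu$ is real and $p-1$ is even, and kept only a small interval of $t$ on which $|\hat f|\ge\frac12\int f$ and $\hat\nu\ge\frac12\hat\nu(0)$. If $\nu$ were singular, then $v_y\to0$ almost everywhere, and dominated convergence would give $\liminf_{y\to0}\int f\ge\nu((-L,L))$ for every $\lambda$. This is impossible for large $\lambda$.

\emph{Positivity.} Let $w,v,u$ be the densities of the absolutely continuous parts of $\mu,\nu,\sigma$. Then $v\ne0$ and $u\ge v^{*p}$. The boundary values of $G_\sigma$ are finite almost everywhere, so \eqref{im} shows that $v>0$ almost everywhere on $\Omega=\{v^{*p}>0\}$. For $j\ge2$ the function $v^{*j}$ is an increasing limit of continuous functions, hence lower semicontinuous. Thus $\Omega$ is open and non-empty. Moreover $v^{*(p-1)}(0)=\|v^{*(p-1)/2}\|_2^2>0$, so $v^{*(p-1)}>0$ on some interval $(-\varepsilon,\varepsilon)$. It follows that $\Omega+(-\varepsilon,\varepsilon)\subset\Omega$, and so $\Omega=\R$.

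Consequently $v^{*p}$ and $v^{*(p-1)}$ are bounded below on compact sets. Since $|G_\mu|\le1/(\pi u_y)$, the functions $w_y$ are locally bounded uniformly in $y\le1$. Hence $\mu$ is absolutely continuous and $w\le1/(\pi^2u)$.

\emph{Continuity.} The density of $(\mu^>)^{*(p-1)}$ is bounded below on $[-1,1]$. On any interval $I$ of length one we get $u\ge c\,\mu(I)$, hence $w\le C/\mu(I)$ and
\begin{equation}\label{32}
\int_Iw^{3/2}\le C\mu(I)^{1/2}.
\end{equation}
As $\mu$ has finite variance, Cauchy-Schwarz shows that the right-hand side is summable over $I=[j,j+1]$, $j\in\mathbb Z$. By the Hausdorff-Young inequality, $g=\widehat{\mu^>}$ belongs to $L^3\cap L^\infty$, so $\hat\sigma=\Re g^p$ is integrable. Therefore $u$ is bounded and continuous, and
\begin{equation}\label{Gsig}
G_\sigma(\zeta)=-i\int_0^\infty e^{i\zeta t}\hat\sigma(t)\,dt
\end{equation}
is bounded and continuous up to the real axis, where its imaginary part is $-\pi u<0$. The properties of $D$ follow. Letting $y\to0$ in \eqref{im} gives $Dw=u$, which is \eqref{renew}.
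\end{proof}

Define the correlator at complex time $z=x+it$ and its abscissa of convergence by
\[
F(z)=\int e^{z\omega}v(\omega)\,d\omega,\qquad \tau=\sup\{x:F(x)<\infty\}.
\]
At $\beta=0$, $F(z)=\sum m_nz^n/n!$ is the melonic series. In general $F$ is increasing on $[0,\tau)$ and $F(\beta/2)=1$.

\begin{lemma}\label{exp}
We have $\tau>\beta/2$, $F(x)\to\infty$ as $x\uparrow\tau$, and $v(\omega)\le C_xe^{-x|\omega|}$ for $0\le x<\tau$. Moreover $D(\omega)=\omega^2-2+r(\omega)$ with $|r(\omega)|\le C/(1+\omega^2)$.
\end{lemma}

\begin{proof}
Let $\chi_L(\omega)=\min(\max(\omega,0),L)$, a bounded subadditive function. Put $\theta(\omega_0)=\sup_{\omega>\omega_0}1/D(\omega)$, which tends to zero as $\omega_0\to\infty$.

Suppose that $F(x)<\infty$ with $x\ge0$, and let $X(\varepsilon)=\int e^{x\omega+\varepsilon\chi_L}v$. Using \eqref{renew} on $\omega>\omega_0>0$,
\[
X(\varepsilon)\le e^{\varepsilon\omega_0}F(x)+\theta(\omega_0)X(\varepsilon)^p .
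\]
Choose $\omega_0$ with $\theta(\omega_0)(3F(x))^p<F(x)$. The continuous function $X$ starts at $F(x)$ and cannot reach $3F(x)$ for $\varepsilon\le\omega_0^{-1}\log2$. Letting $L\to\infty$, we find $F(x+\varepsilon)<\infty$ for some $\varepsilon>0$. Hence $\tau>\beta/2$, and $F(\tau)=\infty$ if $\tau$ is finite. If $\tau$ were infinite, $F$ would also diverge, because $v>0$.

Next let $x<\tau$ and $M=\sup e^{x\chi_L}v$, which is finite. For $\omega>\omega_0$, \eqref{renew} gives $e^{x\chi_L}v\le\theta(\omega_0)(2F(x))^{p-1}M$. This is at most $M/2$ for a large $\omega_0$ independent of $L$. Thus $M\le e^{x\omega_0}\sup v$, which proves the pointwise bound.

Finally $\mu$ has an exponential moment, since $\tau>\beta/2$. By \eqref{32}, $\omega^jw\in L^1\cap L^{3/2}$ for all $j$. So all derivatives of $g$ lie in $L^3\cap L^\infty$, and all derivatives of $\hat\sigma$ are integrable. As $\hat\sigma(0)=1$ and $\hat\sigma'(0)=0$, three integrations by parts in \eqref{Gsig} give $G_\sigma(\omega)=1/\omega+O(|\omega|^{-3})$. The expansion of $D$ follows.
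\end{proof}

\subsection{The dominant singularity}

The Laplace transform of \eqref{renew} is, for $|\Re z|<\tau$,
\begin{equation}\label{ode}
F''=F^p+2F-R,\qquad R(z)=\int e^{z\omega}r(\omega)v(\omega)\,d\omega .
\end{equation}

\begin{lemma}\label{finite}
The time $\tau$ is finite, and $R$ is bounded on the strip $0\le\Re z<\tau$.
\end{lemma}

\begin{proof}
On the real axis $|R|\le CF$ and $F\to\infty$, so eventually $F''\ge F^p/2$. Multiplying by $F'$ and integrating, eventually $F'^2\ge cF^{p+1}$, that is $(F^{-1/\eta})'\le-c$. The function $F^{-1/\eta}$ is positive and tends to zero. Hence $\tau<\infty$ and $F(x)\le C(\tau-x)^{-\eta}$.

Since $\eta\le1$, the integral $\int_0^\tau(\tau-x)F(x)\,dx$ converges. For $\omega\ge1$ we have $\int_0^\tau(\tau-x)e^{x\omega}dx\ge c\,e^{\tau\omega}/\omega^2$. Therefore $\int e^{\tau\omega}(1+\omega^2)^{-1}v<\infty$, which bounds $R$.
\end{proof}

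\begin{lemma}\label{near}
Put $\delta=\tau-z$ and $\kappa=(\eta(\eta+1))^{-1/2}$. There is $t_0>0$ such that, uniformly for $\Re\delta>0$ and $|\delta|<2t_0$,
\[
F(z)=(\kappa\delta)^{-\eta}\bigl(1+O(|\delta|^2)\bigr),\qquad \frac{F'(z)}{F(z)}=\frac\eta\delta\bigl(1+O(|\delta|^2)\bigr).
\]
\end{lemma}

\begin{proof}
Introduce
\[
E=\frac{F'^2}2-\frac{F^{p+1}}{p+1}-F^2,\qquad Y=F^{-1/\eta}.
\]
By \eqref{ode}, $E'=-RF'$. A direct computation, using $p+1=2(\eta+1)/\eta$, gives
\begin{equation}\label{Y}
Y'^2=\kappa^2+2\eta^{-2}Y^2\bigl(1+E/F^2\bigr).
\end{equation}
On the real axis $|E|\le CF$ by Lemma \ref{finite}, while $Y'<0$ and $Y\to0$. So $Y'=-\kappa+O(Y^2)$, which yields
\begin{equation}\label{Yas}
Y'=-\kappa+O(|\delta|^2),\qquad Y=\kappa\delta+O(|\delta|^3).
\end{equation}

Now fix a small $\rho$ and continue $Y$ along the arc $\delta=\rho e^{i\phi}$, $|\phi|<\pi/2$, starting from $\phi=0$. Suppose that up to some angle
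\[
|Y-\kappa\delta|\le\kappa\rho/2,\qquad|Y'+\kappa|\le\kappa/2 .
\]
On that part of the arc $|F|$ is comparable to $\rho^{-\eta}$, so $F$ does not vanish, and $|F'|\le C\rho^{-\eta-1}$. Integrating $E'=-RF'$ along the arc gives $|E|\le C\rho^{-\eta}$. Then \eqref{Y} gives the first estimate in \eqref{Yas}, and integration gives the second. For small $\rho$ these improve strictly on the two assumed inequalities. By continuity \eqref{Yas} holds on the whole arc, and the lemma follows from $F=Y^{-\eta}$.
\end{proof}

\subsection{Absence of other singularities}

A second singularity on the line $\Re z=\tau$ would make the tail of $v$ oscillate. We exclude this by comparing blow-up times.

\begin{lemma}\label{far}
We have
\[
\sup_{0\le x<\tau}\ \sup_{|t|\ge t_0}|F(x+it)|<\infty,\qquad \sup_{0\le x<\tau}\int_{|t|\ge t_0}\bigl(|F|^2+|F'|^2\bigr)(x+it)\,dt<\infty .
\]
\end{lemma}

\begin{proof}
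For $0\le x<\tau$ and $|t|\ge t_0$,
\[
F(x)-|F(x+it)|=\min_\phi\int\bigl(1-\cos(t\omega-\phi)\bigr)e^{x\omega}v\ \ge\ \Bigl(1-\Bigl|\frac{\sin(t/2)}{t/2}\Bigr|\Bigr)\min_{[0,1]}v\ \ge\ 4c_0
\]
for some $c_0>0$. Take $C_0$ with $|R|\le C_0$ and $C_0\ge\int|\omega|v$. Then $|F'(x+it)|\le F'(x)+C_0$. Choose $x_0\in(0,\tau)$ with $C_0(\tau-x_0)+C_0(\tau-x_0)^2\le c_0$.

Put $\Phi(y)=y^p+2y$ and $Z(x)=|F(x+it)|$. Taylor's formula and \eqref{ode} give, for $x_0\le x<\tau$,
\begin{align*}
Z(x)&\le F(x_0)-3c_0+F'(x_0)(x-x_0)+\int_{x_0}^x(x-s)\Phi(Z(s))\,ds,\\
F(x)&\ge F(x_0)-c_0+F'(x_0)(x-x_0)+\int_{x_0}^x(x-s)\Phi(F(s))\,ds .
\end{align*}
For $a>0$ let $y_a$ solve $y''=\Phi(y)$ with $y(x_0)=a$ and $y'(x_0)=F'(x_0)$. Its lifetime is
\[
\int_0^\infty\Bigl(F'(x_0)^2+2\int_0^s\Phi(a+s')\,ds'\Bigr)^{-1/2}ds,
\]
which is finite and strictly decreasing in $a$. Since $\Phi$ is increasing, comparison for Volterra inequalities gives $y_{F(x_0)-c_0}\le F$ and $Z\le y_{F(x_0)-3c_0}$ wherever both sides are defined. The first inequality shows that $y_{F(x_0)-c_0}$ exists on $[x_0,\tau)$. Hence $y_{F(x_0)-3c_0}$ exists strictly beyond $\tau$, and it bounds $Z$ uniformly in $t$. For $x\le x_0$ we simply have $Z\le F(x_0)$.

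For the second claim, let $S(x)$ be the norm of $(|F|+|F'|)(x+i\,\cdot)$ in $L^2(|t|\ge t_0)$. It is locally bounded on $[0,\tau)$, by Lemma \ref{exp} and Plancherel's theorem. For $|t|\ge t_0$ we now know that $|F''|\le C|F|+|R|$, so
\[
S(x)\le S(0)+C\int_0^x\bigl(S(s)+\|R(s+i\,\cdot)\|_{L^2}\bigr)ds .
\]
The function $e^{s\omega}v$ is the inverse Fourier transform of $F(s+i\,\cdot)$. Split the latter at $|t|=t_0$. As $r\in L^2\cap L^\infty$, Plancherel's theorem and Lemma \ref{near} give
\[
\|R(s+i\,\cdot)\|_{L^2}\le CS(s)+C\int_{|t|<t_0}|F(s+it)|\,dt\le CS(s)+C\log\Bigl(2+\frac1{\tau-s}\Bigr).
\]
The logarithm is integrable, and Gr\"onwall's lemma concludes.
\end{proof}

\noindent{\bf Proof of Proposition \ref{ptail}.} The Laplace transform of $\omega v^{*p}$ is $pF^{p-1}F'$. For large $\omega$ we invert it on the line $\Re\delta=1/\omega$, where $|e^{\delta\omega}|=e$:
\[
\omega\,e^{\tau\omega}v^{*p}(\omega)=\frac1{2\pi}\int e^{\delta\omega}\,pF^{p-1}F'\,dt .
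\]
By Lemma \ref{far} the region $|t|\ge t_0$ contributes $O(1)$. For $|t|<t_0$, Lemma \ref{near} gives
\[
pF^{p-1}F'=(\eta+2)\kappa^{-\eta-2}\delta^{-\eta-3}+O(|\delta|^{-\eta-1}).
\]
The error integrates to $O(\omega^\eta)$. The main term may be integrated over the whole line at a cost $O(1)$, and $\frac1{2\pi}\int e^{\delta\omega}\delta^{-\eta-3}dt=\omega^{\eta+2}/\Gamma(\eta+3)$. Thus
\[
v^{*p}(\omega)=\frac{\kappa^{-\eta-2}}{\Gamma(\eta+2)}\,\omega^{\eta+1}e^{-\tau\omega}\bigl(1+O(\omega^{-2})\bigr).
\]
Dividing by $D=\omega^2(1+O(\omega^{-2}))$ and using $\kappa^{-2}=\eta(\eta+1)$ gives \eqref{tail}. \qed

\section{Growth of the Lanczos coefficients}

It remains to pass from the tail to the recurrence coefficients. We do this for a general weight, assuming no smoothness beyond continuity. The result follows from Lemmas \ref{chris}--\ref{lip} below.

\begin{proposition}\label{op}
Let $0<\eta\le1$, and let $v$ be even, continuous and strictly positive, with
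\[
v(\omega)=A\,|\omega|^{\eta-1}e^{-\pi|\omega|/2}\bigl(1+o(|\omega|^{-3/2})\bigr)
\]
at infinity for some $A>0$. Then $b_n(v)=n+(\eta-1)/2+o(1)$.
\end{proposition}

Rescaling $\omega$ by $\alpha=\pi/(2\tau)$, Propositions \ref{ptail} and \ref{op} give Theorem \ref{th2}.

\medskip\noindent{\bf The reference weight.} We compare $v$ with the Meixner-Pollaczek weight \cite[\S9.7]{KLS},
\[
v_0(\omega)=\Bigl|\Gamma\Bigl(\frac{\eta+i\omega}2\Bigr)\Bigr|^2,\qquad b_n(v_0)^2=n(n-1+\eta).
\]
Let $\mathcal X$ be the Banach space of real even continuous functions $k$ with $k=o(|\omega|^{-3/2})$ at infinity, with norm $\|k\|=\sup(1+|\omega|)^{3/2}|k|$. By Stirling's formula $v_0$ is a multiple of $|\omega|^{\eta-1}e^{-\pi|\omega|/2}(1+O(\omega^{-2}))$. So $v$ is a multiple of $e^kv_0$ with $k\in\mathcal X$. Put
\[
\ell_n(k)=\frac{\cN_n(e^kv_0)}{\cN_n(v_0)},\qquad\text{so that}\quad\frac{b_n(v)^2}{b_n(v_0)^2}=\frac{\ell_n(k)}{\ell_{n-1}(k)}.
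\]
It suffices to show that $n(\ell_n(k)-1)$ has a finite limit, since the last ratio is then $1+o(1/n)$. We prove this for a dense set of $k$ and conclude by equicontinuity.

\subsection{Rational perturbations}

For an even positive weight $W$ with all moments finite and for $a>0$, set $\xi_n(a)=\pi_{n+1}(ia)/(i\pi_n(ia))$. By \eqref{rec}, $\xi_0=a$ and $\xi_n=a+b_n^2/\xi_{n-1}$, so $\xi_n\ge a$.

\begin{lemma}\label{chris}
Let $a\ge2$ and $\tilde W=(\omega^2+a^2)W$. Then $b_n(W)=n+g+o(1)$ if and only if $b_n(\tilde W)=n+g+1+o(1)$. In that case
\[
\cN_n(\tilde W)/\cN_n(W)=n^2+(2g+2+a)n+o(n).
\]
\end{lemma}

\begin{proof}
Write $\tilde b_n=b_n(\tilde W)$. The polynomial $\pi_{n+2}+\xi_n\xi_{n+1}\pi_n$ vanishes at $\pm ia$. Its quotient by $\omega^2+a^2$ is the monic orthogonal polynomial of degree $n$ for $\tilde W$ (Christoffel's formula). Pairing it with $\omega^n$ gives $\cN_n(\tilde W)=\xi_n\xi_{n+1}\cN_n(W)$. Hence $\tilde b_n^2=b_n^2\xi_{n+1}/\xi_{n-1}$, and
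\begin{equation}\label{two}
\xi_n=a+\frac{b_n^2}{\xi_{n-1}}=a+\frac{\tilde b_n^2}{\xi_{n+1}}.
\end{equation}
In particular $\xi_n\xi_{n+1}=b_{n+1}^2+a\xi_n=\tilde b_n^2+a\xi_{n+1}$. All the assertions follow from these identities once we show that either hypothesis implies $\xi_n/n\to1$.

Let $x_n=n+g+(a+1)/2$. The first hypothesis gives $a+b_n^2/x_{n-1}=x_n+o(1)$, and the second gives $a+\tilde b_n^2/x_{n+1}=x_n+o(1)$. By \eqref{two}, the ratio $\lambda_n=\xi_n/x_n$ satisfies
\[
\lambda_n=\bigl(1+o(1/n)\bigr)\Bigl(\theta_n+\frac{1-\theta_n}{\lambda_{n\mp1}}\Bigr),\qquad\theta_n=\frac{a+o(1)}n,
\]
with the upper sign in the first case and the lower sign in the second. The function $d(\lambda)=\max(\lambda,1/\lambda)-1$ obeys $d(\theta+(1-\theta)/\lambda)\le(1-\theta)d(\lambda)$ for $0\le\theta\le1$. With $d_n=d(\lambda_n)$ we obtain
\[
d_n\le\Bigl(1-\frac{a+o(1)}n\Bigr)d_{n\mp1}+o(1/n).
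\]
Since $a\ge2$, for each $\varepsilon>0$ and all large $n$,
\[
(d_n-\varepsilon)_+\le\Bigl(1-\frac3{2n}\Bigr)(d_{n\mp1}-\varepsilon)_+ .
\]
In the first case, iterating gives $\limsup d_n\le\varepsilon$. In the second case, $a\le\xi_M\le a+\tilde b_M^2/a$ gives $d_M=O(M)$. Iterating from $n$ to $M$ gives $(d_n-\varepsilon)_+\le C(n/M)^{3/2}M$, which tends to zero as $M\to\infty$. In both cases $d_n\to0$.
\end{proof}

Let $\mathcal D\subset\mathcal X$ be the additive group of finite sums
\[
k=\sum_j\log\frac{\omega^2+a_j^2}{\omega^2+c_j^2},\qquad a_j,c_j\ge2 .
\]
Applying Lemma \ref{chris} alternately in its two directions,
\begin{equation}\label{rational}
n(\ell_n(k)-1)\longrightarrow\sum_j(a_j-c_j)\qquad\text{for }k\in\mathcal D .
\end{equation}

\begin{lemma}\label{dense}
The set $\mathcal D$ is dense in $\mathcal X$.
\end{lemma}

\begin{proof}
For $a>2$ and real $\lambda$, the elements $m\log\bigl(1+\frac{\lambda/m}{\omega^2+a^2}\bigr)$ of $\mathcal D$ converge in $\mathcal X$ to $\lambda/(\omega^2+a^2)$ as the integer $m$ tends to infinity. So the closure of $\mathcal D$ contains the linear span of these functions. A continuous linear form on $\mathcal X$ is integration against $(1+\omega)^{3/2}M(d\omega)$, with $M$ a finite signed measure on $[0,\infty)$. If it vanishes on the span, the Stieltjes transform of this measure in the variable $\omega^2$ vanishes on an interval. Then $M=0$, and the Hahn-Banach theorem concludes.
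\end{proof}

\subsection{Uniform bounds}

Let $P_n=\pi_n/\sqrt{\cN_n}$ be the orthonormal polynomials of $v_0$.

\begin{lemma}\label{local}
We have $\int(1+|\omega|)^{-3/2}P_n^2v_0\le C/(n+1)$.
\end{lemma}

\begin{proof}
For $L\ge1$ let $c_n=\pi_n(iL)/(i^nn!)$, so that $(n+1)c_{n+1}=Lc_n+(n-1+\eta)c_{n-1}$. The series $f(t)=\sum c_nt^n$ satisfies $f'/f=(L+\eta t)/(1-t^2)$. The coefficient of $t^j$ in $\log\bigl((1-\sqrt\eta\,t)f\bigr)$ is therefore $(L-\eta^{j/2})/j$ for odd $j$, and $(\eta-\eta^{j/2})/j$ for even $j\ge2$. These are non-negative, so $(1-\sqrt\eta\,t)f$ has non-negative coefficients. Hence
\[
\xi_n(L)=(n+1)c_{n+1}/c_n\ge\sqrt\eta\,(n+1).
\]
The Schur complement formula for the Jacobi matrix of $v_0$ reads
\[
\int\frac{P_n^2v_0}{\zeta-\omega}\,d\omega=\Bigl(\frac{\pi_{n+1}(\zeta)}{\pi_n(\zeta)}-b_{n+1}^2G_m(\zeta)\Bigr)^{-1},
\]
where $m$ is the spectral measure of that matrix restricted to the indices larger than $n$. At $\zeta=iL$ the bracket has imaginary part at least $\xi_n(L)$. Taking imaginary parts,
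\[
\int\frac{P_n^2v_0}{\omega^2+L^2}\,d\omega\le\frac1{\sqrt\eta\,L\,(n+1)}.
\]
To finish, use $(1+|\omega|)^{-3/2}\le C\sum_LL^{1/2}/(\omega^2+L^2)$, the sum running over $L=1,2,4,\dots$
\end{proof}

\begin{lemma}\label{lip}
If $\|k\|,\|k'\|\le B$, then $|\ell_n(k)-\ell_n(k')|\le C_B\|k-k'\|/n$.
\end{lemma}

\begin{proof}
The number $\ell_n(k)$ is the minimum of $\int(P_n+Q)^2e^kv_0$ over polynomials $Q$ of degree less than $n$. The minimizer satisfies $\int(P_n+Q)Q\,e^kv_0=0$, and $\int P_nQ\,v_0=0$. Hence
\[
\int Q^2e^kv_0=-\int P_nQ\,(e^k-1)v_0 .
\]
By Cauchy-Schwarz and Lemma \ref{local}, $\int Q^2v_0\le C_B\int P_n^2(e^k-1)^2v_0\le C_B/n$. Using the same $Q$ as a trial polynomial for $k'$,
\[
\ell_n(k')-\ell_n(k)\le2\int(P_n^2+Q^2)\,|e^{k'}-e^k|\,v_0\le C_B\|k-k'\|/n .
\]
The roles of $k$ and $k'$ can be exchanged.
\end{proof}

\noindent{\bf Proof of Proposition \ref{op}.} By Lemma \ref{lip} the functions $k\mapsto n(\ell_n(k)-1)$ are uniformly Lipschitz on bounded subsets of $\mathcal X$. By \eqref{rational} and Lemma \ref{dense} they converge on a dense subset. They therefore converge to a finite limit at every $k\in\mathcal X$. This proves the proposition, and with it Theorem \ref{th2}. \qed

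\subsection{Krylov complexity}

\noindent{\bf Proof of Theorem \ref{th3}.} Write $b_n=b_n(\nu)$ and $b_0=0$. The amplitudes are real and satisfy
\[
\varphi_n'=b_n\varphi_{n-1}-b_{n+1}\varphi_{n+1},\qquad\sum_n\varphi_n^2=1 .
\]
For $g_n=\min(n+1,M)^j$, the bound $b_n=O(n)$ gives
\[
\frac d{dt}\sum_ng_n\varphi_n^2=2\sum_nb_{n+1}(g_{n+1}-g_n)\varphi_n\varphi_{n+1}\le C_j\sum_ng_n\varphi_n^2,
\]
uniformly in $M$. So all the sums $\sum n^j\varphi_n^2$ are locally bounded in $t$, and $K$ can be differentiated term by term. We obtain the Ehrenfest identity of \cite{EJX},
\[
K''=2\sum_n(b_{n+1}^2-b_n^2)\,\varphi_n^2 .
\]
Each $\varphi_n(t)$ tends to zero by the Riemann-Lebesgue lemma, so $K(t)\to\infty$. By \eqref{main}, $b_{n+1}^2-b_n^2=2\alpha^2n+o(n)$. Note that this step needs the error $o(1)$, and would not follow from $b_n/n\to\alpha$ alone. We conclude that $K''/K\to4\alpha^2$.

Thus $K$ is eventually convex and, being divergent, eventually increasing. The positive function $y=K'/K$ satisfies $y'=4\alpha^2-y^2+o(1)$, and so converges to $2\alpha$. \qed

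\end{document}
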